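\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Qu*}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Multiple closed Reeb orbits on pinched lens spaces]{Smith theory and multiple closed Reeb orbits\\ on pinched lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smith theory and the periodicity of critical groups are used to count closed Reeb orbits on star-shaped hypersurfaces with a cyclic symmetry. We show that a star-shaped hypersurface in $\C^n$ which is invariant under $e^{2\pi i/k}$, $k\geq2$, and lies between two spheres about the origin with ratio of radii less than $\sqrt{k+1}$ has at least $n$ simple closed Reeb orbits. The number $n$ is optimal, and nothing is assumed about convexity, nondegeneracy, indices or short periods.
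\end{abstract}

\keywords{Closed Reeb orbit, pinching, lens space, Smith inequality, nonlinear Maslov index}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rabinowitz \cite{Rab78} proved that a star-shaped hypersurface in $\R^{2n}$ has a closed Reeb orbit, and an old conjecture says that it has at least $n$ simple ones. This is a theorem for $n=2$ \cite{CGH16,GHHM13}. In higher dimensions it holds for dynamically convex hypersurfaces \cite{CGG24}, see also \cite{LZ02,LLZ02}, and for nondegenerate hypersurfaces whose orbits satisfy index conditions, see \cite{AM26,FZ26} and the references there. Nondegeneracy alone yields two orbits, on a much larger class of contact manifolds \cite{Kan13,AGKM21}. In \cite{Kan13} Kang asks what remains true without nondegeneracy, and whether one can get beyond two.

A different line of results starts from a pinching condition. Ekeland and Lasry \cite{EL80} found $n$ orbits on a convex hypersurface lying between spheres with ratio of radii less than $\sqrt2$. For centrally symmetric ones, Girardi \cite{Gir84} allowed $\sqrt3$. The nonconvex versions of these theorems \cite{Gir84,BLMR85,Ker17,AGH18} need a further hypothesis which excludes short closed orbits, because the $n$ minimax orbits could all be iterates of a single short one. This hypothesis does not follow from pinching, since Kerman \cite{Ker17} creates arbitrarily short orbits by arbitrarily $C^0$-small perturbations. The same alternative, two orbits or a short one, appears in the recent perturbation result \cite{Sta26}.

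This paper removes the hypothesis on short orbits in the presence of a cyclic symmetry. We obtain the conjectured number of orbits, in every dimension, with no assumption on the Reeb flow.

Let $n\geq2$ and let $G\subset\mathrm U(n)$ be a cyclic group of order $k\geq2$ acting freely on $\C^n\setminus\{0\}$. A smooth closed hypersurface $\Sigma\subset\C^n\setminus\{0\}$ is {\em star-shaped} if every ray from the origin meets it once and transversally. The form $\frac12\langle iz,dz\rangle$ restricts to a contact form on $\Sigma$. If $\Sigma$ is $G$-invariant, it descends to the lens space $\Sigma/G$, and every positive contact form for the standard contact structure on this lens space arises in this way. We put
$$
r:=\min_\Sigma|z|,\qquad R:=\max_\Sigma|z|.
$$

\noindent\textbf{Theorem A.} {\em Let $G$ be generated by $z\mapsto e^{2\pi i/k}z$, $k\geq2$, and let $\Sigma$ be a $G$-invariant star-shaped hypersurface with
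$$
R^2<(k+1)\,r^2.
$$
Then $\Sigma/G$, and hence $\Sigma$, has at least $n$ simple closed Reeb orbits. If $\Sigma/G$ has only finitely many, then $n$ of them are noncontractible and have periods with pairwise irrational ratios.}\medskip

In particular, every centrally symmetric star-shaped hypersurface with $R<\sqrt3\,r$ has $n$ simple closed Reeb orbits. Nearly round irrational ellipsoids have exactly $n$.

Theorem A is a special case of a criterion which applies to all lens spaces. For a Hermitian matrix $\Theta$, the Hamiltonian $Q(z)=\pi\langle\Theta z,z\rangle$ has the flow $e^{2\pi is\Theta}$.\medskip

\noindent\textbf{Theorem B.} {\em Let $\Sigma$ be a $G$-invariant star-shaped hypersurface. Suppose that $\Theta$ is positive definite, that $e^{2\pi i\Theta}$ generates $G$, and that
$$
\max_\Sigma Q-\min_\Sigma Q<\pi r^2.
$$
Then the conclusions of Theorem A hold.}\medskip

The main step is a rigidity statement which needs no pinching. Fix a prime $p$ dividing $k$. To a closed orbit $\gamma$ whose class generates $\pi_1(\Sigma/G)=G$ we attach in Section 3 its $S^1$-equivariant critical group $C^*(\gamma)$ over $\F_p$. It plays the role of local equivariant symplectic homology.\medskip

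\noindent\textbf{Theorem C.} {\em Let $\Sigma$ be any $G$-invariant star-shaped hypersurface with finitely many simple closed Reeb orbits, and let $g$ generate $G$. Then the closed orbits of class $g$ with nonzero critical group form an infinite sequence $\gamma_1,\gamma_2,\dots$ with strictly increasing periods, and $C^*(\gamma_j)$ is one-dimensional and lies in degree $2j-2$.}\medskip

We do not show that the $n$ minimax orbits given by pinching are geometrically distinct. By Theorem C their pattern repeats after any time $T$ at which all simple orbits almost close up. We transfer this pattern to the contractible orbits, where it gives $n$ minimax values within $\pi r^2$ of $T$. Smith theory then forces these values to be extremely close to $T$, so that no simple orbit can account for two of them.

The combination of a Smith inequality with an a priori bound is due to Shelukhin \cite{She22}. Allais \cite{All22} carried it out for sublevel sets of generating functions, and \c Cineli, Ginzburg and G\"urel \cite{CGG24,CGG26} combined it with recurrence for Reeb flows. A related argument for closed geodesics is in \cite{Geo26}. Our index $\nu$ is a version of the nonlinear Maslov index \cite{Giv90,GKPS21}, and Proposition \ref{prop:bound} is an analogue of the bounds on bar lengths in \cite{KS21,All22}.

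The conjecture itself is not proved here, as our argument uses both the symmetry and the pinching.

\begin{Qu*}
{\em Does Theorem A hold without pinching? Does its first assertion hold for $k=1$?}
\end{Qu*}

\section{Equivariant cohomology of the action functional}

Fix a prime $p$ dividing $k$ and let $\Z_p\subset G$ be the subgroup of order $p$. Cohomology has coefficients in $\F_p$, and its dimension is the total one. Dimensions of subspaces of $L^2$ are real dimensions. The first two subsections apply equally to $\C^n\times\C^n$ with the diagonal action.

\subsection{Finite dimensional reduction}

A Hamiltonian $K_s(z)$, $s\in[0,1]$, is {\em admissible} if it is $\Z_p$-invariant, positively homogeneous of degree two and $C^1$ in $z$, and $\nabla K_s$ is piecewise continuous in $s$ and Lipschitz in $z$ with a constant $L$ independent of $s$. Its flow is that of $\dot z=i\nabla K_s(z)$. Let $h$ be a unitary map commuting with $\Z_p$. The operator $D=-i\,d/ds$ with boundary condition $z(1)=hz(0)$ is self-adjoint on $L^2([0,1],\C^n)$ and has discrete spectrum. The critical points of
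$$
\cA^h_K(z)=\tfrac12\langle Dz,z\rangle_{L^2}-\int_0^1K_s(z(s))\,ds
$$
are the trajectories with $z(1)=hz(0)$. We call $K$ {\em regular} if the only one is $z=0$.

A {\em cutoff space} is a finite dimensional $\Z_p$-invariant complex subspace $V$ which is spanned by eigenvectors of $D$ and contains all those with eigenvalue in $[-L,L]$. Let $V^{\leq0}$ be its part with nonpositive eigenvalues and $\Pi$ the projection onto $V^\perp$. We use the saddle point reduction of Amann and Zehnder \cite{AZ80}. For $v\in V$ the contraction principle gives a unique $w(v)\in V^\perp$ with $Dw=\Pi\nabla K(v+w)$. The functional is strongly convex along the positive spectral subspace of $V^\perp$ and strongly concave along the negative one. With $w_\pm$ ranging over these subspaces, within the domain of $D$,
\begin{equation}\label{eq:reduction}
F_K(v):=\cA^h_K(v+w(v))=\min_{w_+}\max_{w_-}\cA^h_K(v+w_++w_-),
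\end{equation}
and the order of $\min$ and $\max$ can be exchanged. The function $F_K$ is $C^1$, $\Z_p$-invariant and homogeneous of degree two. Its critical points correspond to those of $\cA^h_K$. For a common cutoff space and $\delta\geq0$, \eqref{eq:reduction} gives
\begin{equation}\label{eq:monotone}
K'\geq K+\delta|z|^2\quad\Longrightarrow\quad F_{K'}\leq F_K-\delta|v|^2.
\end{equation}
In every homotopy $K^\lambda$ below, $L$ is uniform and $\nabla K^\lambda$ is continuous in $\lambda$, uniformly for $s\in[0,1]$ and $|z|=1$. Hence $F_{K^\lambda}$ is continuous in $\lambda$ in the $C^1$-topology on the unit sphere of $V$.

\subsection{Index and excess}

The ring $H^*(B\Z_p)$ has dimension one in each degree, and multiplication by a generator $u$ of degree two is injective. Let $F$ be an invariant $C^1$-function on $V$, homogeneous of degree two. We put $U(F):=\{F<0\}$ and define the {\em index} and the {\em excess} by
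$$
\ind F:=\operatorname{rank}\big(H^*(B\Z_p)\to H^*(U(F)/\Z_p)\big),\qquad e(F):=\dim H^*(U(F)/\Z_p)-\ind F.
$$
The kernel of this map is a graded ideal closed under the Bockstein operator, so it consists of all classes of degree at least $\ind F$. By the sequence of the pair, the restriction to the origin
\begin{equation}\label{eq:origin}
H^*_{\Z_p}(V,U(F))\longrightarrow H^*(B\Z_p)
\end{equation}
has image $H^{\geq\ind F}(B\Z_p)$ and a kernel of dimension $e(F)$. For a nondegenerate quadratic form, $\ind F$ is the Morse index and $e(F)=0$. We call $F$ {\em regular} if $0$ is its only critical point. By Euler's identity, $0$ is then a regular value of $F$ on the unit sphere.

\begin{Lem}\label{lem:duality}
{\rm(i)} If $F$ is regular, then $\ind F+\ind(-F)=\dim V$ and $e(F)=e(-F)<\infty$.

{\rm(ii)} For a $C^1$-continuous family $F^\lambda$ of regular functions, there is an equivariant homeomorphism of $V$ taking $U(F^0)$ to $U(F^1)$. If $F_+^\lambda<F_-^\lambda$ away from the origin, one homeomorphism serves both families.
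\end{Lem}

\begin{proof}
(i) The lens space $Y=S(V)/\Z_p$ is the union of the manifolds with boundary $Y_-=\{F\leq0\}$ and $Y_+=\{F\geq0\}$. Poincar\'e--Lefschetz duality identifies $H^*(Y,Y_-)\to H^*(Y)$ with $H_*(Y_+)\to H_*(Y)$. The first map has rank $\dim V-\ind F$ and a kernel of dimension $e(F)$. The second has rank $\ind(-F)$ and a kernel of dimension $e(-F)$.

(ii) For $\lambda$ near a given value, one smooth invariant vector field on $S(V)$ is transverse to all the zero sets. Slide along its flow lines in a small neighborhood of these sets, and cover $[0,1]$ by finitely many such steps.
\end{proof}

\begin{Lem}\label{lem:invariants}
The numbers
$$
\nu^h(K):=\ind F_K-\dim V^{\leq0},\qquad e^h(K):=e(F_K)
$$
do not depend on $V$ and are constant along homotopies of regular Hamiltonians. If $K\leq K'$, then $\nu^h(K)\leq\nu^h(K')$.
\end{Lem}

\begin{proof}
In view of Lemma \ref{lem:duality} and \eqref{eq:monotone}, only the first assertion needs proof. It suffices to add one invariant complex eigenline $E$ to $V$. Let $F$ and $F'$ be the reduced functions on $V$ and $V\oplus E$.

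If the eigenvalue is positive, $F'(v,\cdot)$ is convex with minimum $F(v)$, attained at the $E$-component $y(v)$ of $w(v)$. So $U(F')$ deformation retracts onto the graph of $y$ over $U(F)$.

If it is negative, $F'(v,\cdot)$ is strongly concave with maximum $F(v)$ at $y(v)$. Translate each fiber so that $y(v)=0$. Dilating the fibers shows that the inclusion
$$
U(F')\subset\big(U(F)\times E\big)\cup\big(V\times(E\setminus0)\big)
$$
is an equivariant homotopy equivalence. Under the Thom isomorphism, \eqref{eq:origin} is multiplied by the Euler class of $E$, a nonzero multiple of $u$. So the index grows by two and the excess is unchanged.
\end{proof}

\subsection{Changing the boundary condition}

Let $H$ be homogeneous of degree two with $H|_\Sigma=1$. Its flow $\varphi^t$ restricts to the Reeb flow on $\Sigma$. A closed orbit $\gamma$ on $\Sigma/G$ has a period $A(\gamma)>0$ and a class $[\gamma]\in G$, with $\varphi^{A(\gamma)}(z)=[\gamma]z$ for $z$ above $\gamma$. Let $\Spec$ be the set of all these periods. For $h\in G$ and $t>0$ we abbreviate
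$$
F^h_t:=F_{tH},\quad U_t:=U(F^h_t),\quad\nu^h(t):=\nu^h(tH),\quad e^h(t):=e^h(tH).
$$
The identity of $G$ is written $1$. Both $\nu^h$ and $e^h$ are locally constant outside $\Spec$, and $\nu^h$ is nondecreasing.

\begin{Prop}\label{prop:comparison}
Let $\Theta$ be positive definite, let $g=e^{2\pi i\Theta}$ generate $G$, and let $0<a<\min_\Sigma Q$ and $b>\max_\Sigma Q$. Then
$$
\nu^g(b)-\nu^g(a)\geq2n.
$$
Moreover there is $\mu\in\Z$ such that for every $t>b$ outside $\Spec$,
$$
\nu^g(t)-\mu\leq\nu^1(t-a)\ \text{ if }t-a\notin\Spec,\qquad
\nu^g(t)-\mu\geq\nu^1(t-b)\ \text{ if }t-b\notin\Spec.
$$
\end{Prop}

\begin{proof}
We may assume that $\Theta=\mathrm{diag}(\theta_1,\dots,\theta_n)$. The form $\cA^g_{cQ}$ is diagonal in the modes $e^{2\pi i(\theta_j+m)s}e_j$, $m\in\Z$, with coefficients $\pi(m+(1-c)\theta_j)$. Exactly $n$ complex modes become negative as $c$ passes $1$. Since $aH\leq(1-\delta)Q$ and $(1+\delta)Q\leq bH$ for small $\delta>0$, the first inequality follows by monotonicity.

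Let $\rho^s=e^{2\pi is\Theta}$. The substitution $z(s)=\rho^s\tilde z(s)$ turns $\cA^g_{tH}$ into $\cA^1_K$ with $K_s=tH\circ\rho^s-Q$. A large cutoff space spanned by modes serves both functionals, and the reduced functions agree. Only $V^{\leq0}$ changes, by an amount depending on $\Theta$ alone. So $\nu^1(K)=\nu^g(t)-\mu$ with $\mu$ independent of $t$.

For piecewise linear functions $\sigma_1,\sigma_2$ on $[0,1]$ running from $0$ to $1$, the Hamiltonian
$$
t\sigma_1'(s)\,H\circ\rho^{\sigma_2(s)}-\sigma_2'(s)\,Q
$$
generates $\rho^{-\sigma_2(s)}\varphi^{t\sigma_1(s)}$. Its time-one map is $g^{-1}\varphi^t$, so it is regular. Interpolate linearly from $\sigma_1=\sigma_2=s$ to $\sigma_1=\min(2s,1)$, $\sigma_2=\max(2s-1,0)$. This gives $\nu^1(K)=\nu^1(K')$, where $K'=2tH$ for $s<1/2$ and $K'=-2Q$ for $s>1/2$.

Replacing $Q$ by $aH$ increases $K'$. The result is joined to $(t-a)H$ by a linear homotopy whose time-one maps all equal $\varphi^{t-a}$. Hence $\nu^1(K')\leq\nu^1(t-a)$. Replacing $Q$ by $bH$ gives the other inequality.
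\end{proof}

\section{Iteration formulas}

Throughout this section $\Sigma/G$ has finitely many simple closed orbits. Then $\Spec$ meets each interval in a number of points bounded in terms of its length.

\subsection{Critical groups}

Let $h\in G$, and extend paths to $\R$ by $z(s+1)=hz(s)$. The group
$$
\Gamma:=(\R\times G)/\langle(1,h^{-1})\rangle,\qquad(\theta,f)\cdot z:=fz(\cdot+\theta),
$$
is compact, abelian and one-dimensional, has at most $k$ components, and preserves $\cA^h_{tH}$. From now on cutoff spaces are sums of full eigenspaces, hence $\Gamma$-invariant.

Suppose $f\in G$ and $f^l=h$. The paths fixed by $(1/l,f^{-1})$ are $z(s)=y(ls)$ with $y(s+1)=fy(s)$, and $\cA^h_{tH}(z)=l\cA^f_{tH/l}(y)$. The fixed subspace $V_f\subset V$ is a cutoff space for the latter functional. Since $w(v)$ is unique, it is fixed whenever $v$ is. Thus
\begin{equation}\label{eq:fixed}
F^h_t|_{V_f}=l\,F^f_{t/l}.
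\end{equation}

Let $V$ be a cutoff space for all $t\leq t_0$. We have $\partial_tF^h_t(v)=-\int H(v+w(v))\,ds<0$ for $v\neq0$. So $F^h_{\tau(v)}(v)=0$ defines a $C^1$-function $\tau$ on the cone $\{F^h_0>0>F^h_{t_0}\}$, invariant under $\R_+\times\Gamma$. Inside this cone $U_t=\{\tau<t\}$, and on the unit sphere $\tau$ is a proper map to $(0,t_0)$. Its critical points at level $t$ are the nonzero critical points of $F^h_t$. The corresponding paths avoid the origin, so $\tau$ is smooth near them by the implicit function theorem in $W^{1,2}$.

Each closed orbit $\gamma=x^m$, with $x$ simple, of class $h$ and period $t$ gives one critical orbit of $\R_+\times\Gamma$. Its isotropy group $\Gamma_\gamma$ is cyclic of order $m$, generated by $(1/m,[x]^{-1})$. Let $N$ be a small $\Gamma_\gamma$-invariant slice with center $o$, and set
$$
\cL^*(\gamma):=H^{*+\dim V^{\leq0}}\big(N\cap\{\tau\leq t\},\,N\cap\{\tau\leq t\}\setminus o\big).
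$$
We use two standard facts of equivariant Morse theory \cite{GM69a,GM69b,Cha93}, valid for small $\epsilon>0$.
\begin{itemize}
\item[(M1)] $\cL^*(\gamma)$ is finite dimensional. The cohomology of $(U_{t+\epsilon},U_{t-\epsilon})$, ordinary or equivariant, is the direct sum over the critical orbits at level $t$ of the cohomologies of the pairs $\Gamma\times_{\Gamma_\gamma}(N\cap\{\tau\leq t\},\,N\cap\{\tau\leq t\}\setminus o)$.
\item[(M2)] $U_{t+\epsilon}$ can be deformed equivariantly into the union of $U_{t-\epsilon}$ and a given tubular neighborhood of the critical set at level $t$.
\end{itemize}
Each pair in (M1), and its quotient by $\Z_p$, fibers over at most $k$ circles. So $\gamma$ contributes at most $2k\dim\cL^*(\gamma)$ to the dimensions of both $H^*(U_{t+\epsilon},U_{t-\epsilon})$ and $H^*_{\Z_p}(U_{t+\epsilon},U_{t-\epsilon})$.

If $h$ generates $G$, then $\Gamma$ is a circle and $m$ is prime to $k$. The contribution of $\gamma$ to $H^*_\Gamma(U_{t+\epsilon},U_{t-\epsilon})$ is then, up to the shift by $\dim V^{\leq0}$, the {\em critical group}
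$$
C^*(\gamma):=\cL^*(\gamma)^{\Gamma_\gamma}.
$$
The next proposition is the argument of Gromoll and Meyer \cite{GM69b} in our setting.

\begin{Prop}\label{prop:iteration}
The graded $\Gamma_\gamma$-module $\cL^*(\gamma)$ does not depend on $V$. There is a multiple $q$ of $2k$ such that for every simple $x$ and every $m$, with $d=\gcd(m,q)$,
$$
\cL^*(x^m)\cong\cL^*(x^d)
$$
up to an even shift of degree. If $[x^m]$ generates $G$, the same holds for $C^*$. Any multiple of $q$ has these properties.
\end{Prop}

\begin{proof}
Let $P_x$ be the linearized return map of $x$. Take $q$ divisible by $2k$ and by the order of every root of unity which is an eigenvalue of some $P_x$. Then $\ker(P_x^m-1)=\ker(P_x^d-1)$.

At a critical point, the Hessian of $\tau$ is a positive multiple of that of $F^h_t$. Its kernel corresponds to the solutions of the linearized boundary value problem, that is, to $\ker(h^{-1}d\varphi^t-1)$. The map $h^{-1}d\varphi^t$ fixes the radial and Reeb vectors and acts by $P_x^m$ on the contact hyperplane. So the nullity of $\tau|_N$ is $\dim\ker(P_x^m-1)$.

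Let $\Gamma'\subset\Gamma_\gamma$ be the subgroup of order $m/d$. Split the slice as $N_0\times N_1$, where $N_0$ is the fixed set of $\Gamma'$ and $N_1$ is a disk in the complementary representation. By \eqref{eq:fixed}, $N_0$ is a slice for $x^d$, on which $\tau$ is $m/d$ times the corresponding function. The two nullities agree, so the Hessian is nondegenerate on $N_1$. By symmetry, the derivative of $\tau$ along $N_1$ vanishes on $N_0$. The equivariant Morse lemma with parameters writes $\tau$ as the sum of $\tau|_{N_0}$ and a nondegenerate quadratic form on $N_1$, with negative space $N_1^-$. Up to the even normalizing shifts we get
$$
\cL^*(x^m)\cong\cL^*(x^d)\otimes H^*(N_1^-,N_1^-\setminus0)
$$
as $\Gamma_\gamma$-modules.

A real one-dimensional representation of $\Gamma_\gamma$ is trivial on $\Gamma'$, because $d$ is even whenever $m$ is. So $N_1^-$ is a sum of rotation planes. Its dimension is even and $\Gamma_\gamma$ preserves its orientation. This proves the claims about iteration.

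Finally, enlarge $V$ by an eigenspace $E$. The new function has a nondegenerate critical point in each fiber $\{v\}\times E$, with critical value $\tau(v)$. It is a minimum or a maximum according to the sign of the eigenvalue. Since $E$ is a complex representation, the same lemma gives the first assertion.
\end{proof}

\begin{Lem}\label{lem:LS}
Every jump of $\nu^h$ has size at most two.
\end{Lem}

\begin{proof}
Modulo $\Z_p$, the tubular neighborhood in (M2) is homotopy equivalent to a union of circles, so $u$ vanishes on it. If $c\in H^*(B\Z_p)$ vanishes on $U_{t-\epsilon}/\Z_p$, then $uc$ vanishes on the union, and therefore on $U_{t+\epsilon}/\Z_p$.
\end{proof}

\subsection{A uniform bound for the excess}

\begin{Prop}\label{prop:bound}
For every $h\in G$, the function $e^h$ is bounded on $(0,\infty)\setminus\Spec$.
\end{Prop}

\begin{proof}
It suffices to bound $e^h(b)$ for large $b\notin\Spec$.\medskip

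\noindent\underline{Step 1}. We couple the flow with its inverse. Let $S$ be the Hermitian form on $\C^n\times\C^n$ which generates the rotation of the two factors into each other with time-one map $(z_1,z_2)\mapsto(-z_2,z_1)$. Fix $c_0$ with $|S|\leq c_0(H(z_1)+H(z_2))$. Choose $c\in[1,2]$ such that $a:=b-2c_0-2c\notin\Spec$, and put $t:=(a+b)/2$. Let $\chi_1$ be $3$ on $[\frac13,\frac23]$ and zero elsewhere, and let $\chi_0$ be zero on this interval and $\frac32$ elsewhere. Define
$$
K_\pm:=\big(t\chi_0\pm(c_0\chi_1+c)\big)H,\qquad\widehat K:=t\chi_0\big(H(z_1)-H(z_2)\big)+\chi_1S,
$$
with boundary conditions $h$ and $h\times h^{-1}$ respectively. Take $V$ large enough for all Hamiltonians in this step, and let $F_\pm$ be the reduced functions of $K_\pm$.

The linear homotopies from $K_+$ to $bH$ and from $K_-$ to $aH$ have constant time-one maps, and they differ by at least $2H$. By \eqref{eq:monotone} and Lemma \ref{lem:duality}(ii),
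$$
(V,U(F_+),U(F_-))\cong(V,U_b,U_a).
$$
Since $b-a\leq2c_0+4$, (M1) and Proposition \ref{prop:iteration} give a constant $\Lambda$, independent of $b$ and $V$, with
\begin{equation}\label{eq:Lambda}
\dim H^*(U(F_+),U(F_-))\leq\Lambda,\qquad\dim H^*_{\Z_p}(U(F_+),U(F_-))\leq\Lambda.
\end{equation}
In particular $\ind F_+-\ind F_-\leq\Lambda$.

Reversing time in the second factor changes $h^{-1}$ to $h$ and $D$ to $-D$, and preserves $\chi_0$ and $\chi_1$. We thus regard the reduced function $\widehat F$ of $\widehat K$ as a function on $V\times V$. We have
$$
K_-(z_1)-K_+(z_2)+H(z_1)+H(z_2)\leq\widehat K\leq K_+(z_1)-K_-(z_2).
$$
So \eqref{eq:monotone} gives, for some $\delta>0$,
\begin{equation}\label{eq:sandwich}
F_+(v)-F_-(v')\leq\widehat F(v,v')\leq F_-(v)-F_+(v')-\delta|v'|^2.
\end{equation}

The time-one map of $\widehat K$ is
$$
(z_1,z_2)\longmapsto\big(\varphi^{t/2}(-\varphi^{-t/2}z_2),\,z_1\big).
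$$
If this equals $(hz_1,h^{-1}z_2)$, then $-\varphi^{-t/2}z_2=\varphi^{-t/2}z_2$, so $z_1=z_2=0$. Thus $\widehat K$ is regular for every value of $t$, and for $t=0$ it is quadratic. By Lemma \ref{lem:duality}(ii),
\begin{equation}\label{eq:trivial}
\dim H^*(V\times V,U(\widehat F))=1,\qquad e(\widehat F)=0.
\end{equation}

\noindent\underline{Step 2}. Let $\cH$ stand for either $H^*$ or $H^*_{\Z_p}$, and let
$$
\iota:\cH(V,U(F_+))\to\cH(V,U(F_-))
$$
be the restriction. Take homogeneous classes $\beta\in\cH(V,U(-F_-))$ and $\eta\in\cH(V,U(F_+))$. Since $F_+<F_-$ away from the origin, $U(-F_-)\cup U(F_+)=V\setminus0$. So $\beta\cup\eta$ is the Thom class of $V$ times an element $\langle\beta,\eta\rangle\in\cH(\mathrm{pt})$.

For $\xi\in\cH(V,U(F_+))$, the left inequality in \eqref{eq:sandwich} lets us restrict the cross product $\xi\times\beta$ to $\cH(V\times V,U(\widehat F))$. Let $B\subset V$ be the unit ball. By the right inequality, for large $R_0$,
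$$
\big((U(F_-)\cap B)\times V\big)\cup\big(B\times\{|v'|>R_0\}\big)\subset U(\widehat F)\cup\big(V\times U(F_+)\big).
$$
Take the cup product with $1\times\eta$, restrict to the pair $(B,U(F_-)\cap B)\times(V,\{|v'|>R_0\})$, and apply the inverse Thom isomorphism. This defines a linear map
\begin{equation}\label{eq:slant}
\Psi_\eta:\cH(V\times V,U(\widehat F))\to\cH(V,U(F_-)),\qquad\Psi_\eta(\xi\times\beta)=\pm\,\iota(\xi)\langle\beta,\eta\rangle.
\end{equation}

\noindent\underline{Step 3}. In ordinary cohomology, $\langle\beta,\eta\rangle$ is the Poincar\'e--Lefschetz pairing of $\beta$ with $\iota(\eta)$, which is nondegenerate. If $\iota\neq0$ we can arrange $\langle\beta,\eta\rangle=1$. Then \eqref{eq:trivial} and \eqref{eq:slant} show that $\iota$ has rank one. In either case \eqref{eq:Lambda} gives
$$
\dim H^*(V,U(F_-))\leq\Lambda+1.
$$
By the Gysin sequence, the kernel of $u$ on $H^*_{\Z_p}(V,U(F_-))$ is a quotient of the cohomology of the mapping torus $S^1\times_{\Z_p}(V,U(F_-))$. So it has dimension at most $2(\Lambda+1)$.

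In equivariant cohomology, choose $\beta$ and $\eta$ whose images under \eqref{eq:origin} are the lowest possible powers of $u$. The Thom class of $V$ restricts to a nonzero multiple of $u^{\dim V/2}$. Hence $\langle\beta,\eta\rangle$ is a nonzero multiple of $u^j$, where by Lemma \ref{lem:duality}(i)
$$
2j\leq\ind(-F_-)+\ind F_++2-\dim V\leq\Lambda+2.
$$
Suppose $\xi$ restricts to zero at the origin. Then so does $\xi\times\beta$, which therefore vanishes because $e(\widehat F)=0$. By \eqref{eq:slant}, $u^j\iota(\xi)=0$. Such $\xi$ form a space of dimension $e(F_+)=e^h(b)$. Thus
$$
e^h(b)\leq\dim\ker\iota+\dim\ker u^j\leq\Lambda+(\Lambda+2)(\Lambda+1).\qedhere
$$
\end{proof}

\subsection{Smith inequality}

\begin{Prop}\label{prop:smith}
Let $h$ be a $p$-th power in $G$ and let $pt\notin\Spec$. With sums over the $f\in G$ satisfying $f^p=h$,
$$
\Big|\nu^h(pt)-\sum_f\nu^f(t)\Big|\leq e^h(pt)-\sum_fe^f(t).
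$$
\end{Prop}

\begin{proof}
Note that $t\notin\Spec$. Let $V$ be a cutoff space for $F=F^h_{pt}$ and fix a root $f_0$, so that the roots form the coset $f_0\Z_p$. The element $(1/p,f_0^{-1})\in\Gamma$ has order $p$ and acts on $(V\setminus0)/\Z_p$. Its fixed set there is the disjoint union of the spaces $(V_f\setminus0)/\Z_p$.

Choose a basis $e_j$ of $\C^n$ in which $G$ is diagonal. Since $\Z_p$ acts faithfully on each $\C e_j$, every mode $e^{i\lambda s}e_j$ in $V$ lies in exactly one $V_f$. Hence $V=\bigoplus V_f$ and $V^{\leq0}=\bigoplus V_f^{\leq0}$.

Smith's inequality \cite[Chapter III]{Bre72} says that for a smooth action of a group of order $p$ on a manifold, the total $\F_p$-Betti number of the fixed set is at most that of the manifold. Apply it to $U(F)/\Z_p$ and to $U(-F)/\Z_p$. By \eqref{eq:fixed} and Lemma \ref{lem:duality}(i), we obtain
$$
e^h(pt)\pm\nu^h(pt)\geq\sum_f\big(e^f(t)\pm\nu^f(t)\big)
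$$
for both signs.
\end{proof}

\begin{Cor}\label{cor:stable}
There is a nonempty open interval $I\subset(0,\infty)\setminus\Spec$ such that for all $J\geq1$ and $t\in p^JI\setminus\Spec$ the following hold.
\begin{itemize}
\item[(i)] $e^g(t)=0$ for every generator $g$ of $G$.
\item[(ii)] If $G=\Z_p$, then
$$
\nu^1(t)=\nu^1(t/p^J)+\sum_{i=1}^J\sum_{h\neq1}\nu^h(t/p^i).
$$
\end{itemize}
\end{Cor}

\begin{proof}
Let $\mathcal E(t)=\sum_{h\in G}e^h(t)$. For $pt\notin\Spec$, Proposition \ref{prop:smith} gives
\begin{equation}\label{eq:chain}
\mathcal E(pt)\geq\sum_{h\text{ a $p$-th power}}e^h(pt)\geq\mathcal E(t).
\end{equation}
By Proposition \ref{prop:bound}, the locally constant integer valued function $\mathcal E$ attains its maximum on some interval $I$. If $t\in p^JI\setminus\Spec$, then no $t/p^i$ lies in $\Spec$, and \eqref{eq:chain} consists of equalities at each step from $t/p^J$ to $t$. A generator is not a $p$-th power, which gives (i). The right hand side in Proposition \ref{prop:smith} vanishes at each step, which gives (ii).
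\end{proof}

\section{Proofs of the main results}

\subsection{Noncontractible orbits}

\begin{Prop}\label{prop:perfect}
Suppose that $\Sigma/G$ has finitely many simple closed orbits and that $g$ generates $G$. Then for every $t\notin\Spec$,
$$
e^g(t)=0,\qquad\nu^g(t)=2\sum_{[\gamma]=g,\ A(\gamma)<t}\dim C^*(\gamma).
$$
\end{Prop}

\begin{proof}
The group $\Gamma$ is a circle containing $\Z_p$. By the Leray--Hirsch theorem, $H^*_{\Z_p}(U_t)$ is a free module over $H^*_\Gamma(U_t)$ on $1$ and the generator of $H^1(B\Z_p)$. So $e^g(t)=0$ if and only if
\begin{equation}\label{eq:onto}
H^*(B\Gamma)=\F_p[u]\longrightarrow H^*_\Gamma(U_t)
\end{equation}
is onto, and in that case $\ind F^g_t=2\dim H^*_\Gamma(U_t)$.

We first show that $C^*(x^m)$ lies in even degrees whenever $[x^m]=g$. The intervals $p^JI$ become arbitrarily long, so there is $m'\equiv m\pmod q$ such that $t'=A(x^{m'})$ lies in one of them. By Corollary \ref{cor:stable}(i), the map \eqref{eq:onto} is onto at $t'\pm\epsilon$. Hence $H^*_\Gamma(U_{t'+\epsilon},U_{t'-\epsilon})$ injects into $H^*_\Gamma(U_{t'+\epsilon})$, which lies in even degrees. So $C^*(x^{m'})$ is even, and by Proposition \ref{prop:iteration} so is $C^*(x^m)$.

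The Hamiltonian $0$ is regular for the boundary condition $g$. So for small $t$ we have $\nu^g(t)=e^g(t)=0$, and $H^*_\Gamma(U_t)$ is even. By induction over the critical levels, all $H^*_\Gamma(U_t)$ are even and all connecting maps vanish. The restriction maps are therefore onto, and $\dim H^*_\Gamma(U_t)$ grows at each level by the sum of the $\dim C^*(\gamma)$ at that level.

Given $t$, choose $t''>t$ in some $p^JI\setminus\Spec$ and a cutoff space for $t''$. The map \eqref{eq:onto} is onto at $t''$, hence at $t$. Both formulas follow.
\end{proof}

\noindent\textbf{Proof of Theorem C.} By Proposition \ref{prop:perfect} and Lemma \ref{lem:LS}, the critical groups at any one level have total dimension at most one. Since \eqref{eq:onto} is always onto, the $j$-th nonzero critical group adjoins the next power of $u$, which has degree $\dim V^{\leq0}+2j-2$. There are infinitely many of them, because $H\geq|z|^2/R^2$ implies $\nu^g(t)\to\infty$.\hfill$\square$

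\subsection{Pinched hypersurfaces}\quad\medskip

\noindent\textbf{Proof of Theorem B.} We may assume that $\Sigma/G$ has finitely many simple closed orbits. Then so does $\Sigma/\Z_p$. We apply the preceding results both to $G$ and to $\Z_p$ in place of $G$. For $h\in\Z_p$, the function $\nu^h$ is the same in both settings. The set $\Spec$ continues to refer to $\Sigma/G$, and it contains all periods on $\Sigma/\Z_p$.

Rescale so that $\pi r^2=1$. Then $H\leq\pi|z|^2$. For $h\in\Z_p\setminus\{1\}$ the operator $D$ has no eigenvalue in $[0,2\pi/p)$, so monotonicity gives $\nu^h(t)=0$ for $0<t<1/p$. By Proposition \ref{prop:perfect} for $\Z_p$,
\begin{equation}\label{eq:noshort}
C^*(\gamma)=0\quad\text{for every noncontractible $\gamma$ on $\Sigma/\Z_p$ with }A(\gamma)<1/p.
\end{equation}

\noindent\underline{Step 1}. We choose a recurrence time. By hypothesis there are $0<a<\min_\Sigma Q$ and $b>\max_\Sigma Q$ with $c:=b-a<1$. We may take $a,b,c\notin\Spec$. Let $q$ be as in Proposition \ref{prop:iteration} for both quotients. Choose $i_0$ with $p^{i_0}A(y)>1$ for all simple orbits $y$ on $\Sigma/\Z_p$. Fix $\epsilon>0$ such that
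\begin{itemize}
\item[(1)] $c+\epsilon<1$;
\item[(2)] $a$, $b$ and $c$ are at distance greater than $\epsilon$ from $\Spec\cup\{0\}$;
\item[(3)] if $y,y'$ are simple orbits on $\Sigma/\Z_p$ with $A(y)/A(y')$ rational, then the discrete group $A(y)\Z+A(y')\Z$ has no element in $(0,2\epsilon)$.
\end{itemize}

Consider the times $T$ such that every simple orbit $x$, on either quotient, has an integer $m_x$ with
$$
p^{i_0}q\mid m_x,\qquad|m_xA(x)-T|<\epsilon.
$$
These are the return times of a linear flow on a torus to a neighborhood of the origin, so they have bounded gaps. Let $I$ be the interval of Corollary \ref{cor:stable} for $\Z_p$. For large $J$ we find such a time $T>b+1$ with $[T-1,T+1]\subset p^JI$. By (2), none of $T+a$, $T+b$ and $T\pm c$ lies in $\Spec$.\medskip

\noindent\underline{Step 2}. We show that $\nu^1$ has at least $n$ jumps in $(T-c,T+c)$. Let $g=e^{2\pi i\Theta}$. If $x^m$ is an orbit on $\Sigma/G$ of class $g$ with period in $(a,b)$, then $x^{m+m_x}$ has class $g$ and, by (2), period in $(T+a,T+b)$. Their critical groups have equal dimension by Proposition \ref{prop:iteration}. Propositions \ref{prop:perfect} and \ref{prop:comparison} give
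$$
\nu^g(T+b)-\nu^g(T+a)\geq\nu^g(b)-\nu^g(a)\geq2n.
$$
The second part of Proposition \ref{prop:comparison} gives
$$
\nu^1(T+c)\geq\nu^g(T+b)-\mu,\qquad\nu^1(T-c)\leq\nu^g(T+a)-\mu.
$$
So $\nu^1(T+c)-\nu^1(T-c)\geq2n$. By Lemma \ref{lem:LS}, $\nu^1$ jumps at $n$ or more distinct times in $(T-c,T+c)$.\medskip

\noindent\underline{Step 3}. We show that each such time $t$ equals $m_yA(y)$ for a noncontractible simple orbit $y$ on $\Sigma/\Z_p$. The first term in Corollary \ref{cor:stable}(ii) is constant on $p^JI$. So some $\nu^h$ with $h\in\Z_p\setminus\{1\}$ jumps at $t/p^i$ for some $i\geq1$. By Proposition \ref{prop:perfect} for $\Z_p$, there are a simple orbit $y$ and an integer $m$ with
$$
t=p^im\,A(y),\qquad[y]^m=h,\qquad C^*(y^m)\neq0.
$$
In particular $y$ is noncontractible and $p\nmid m$.

Write $p^im=m_y+j$. Then $|j|A(y)<c+\epsilon<1$, so $|j|<p^{i_0}$. Suppose that $j\neq0$. Since $p^{i_0}$ divides $m_y$ but not $j$, the highest power of $p$ dividing $j$ is $p^i$, and $i<i_0$. Put $m'=|j|/p^i$. Then $p\nmid m'$ and $m\equiv\pm m'\pmod q$. Hence $\gcd(m,q)=\gcd(m',q)$, and Proposition \ref{prop:iteration} gives $C^*(y^{m'})\neq0$. But $y^{m'}$ is noncontractible with period $|j|A(y)/p^i<1/p$, contrary to \eqref{eq:noshort}. So $j=0$.\medskip

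We have found noncontractible simple orbits $y_1,\dots,y_n$ on $\Sigma/\Z_p$ for which the numbers $m_{y_l}A(y_l)$ are distinct and lie within $\epsilon$ of $T$. By (3), their periods have pairwise irrational ratios. Each $y_l$ covers a simple orbit $x_l$ on $\Sigma/G$. Its class $[y_l]\neq1$ is a power of $[x_l]$, and $A(y_l)$ is an integer multiple of $A(x_l)$. So the $x_l$ are noncontractible and their periods have pairwise irrational ratios. In particular they are distinct.\hfill$\square$\medskip

\noindent\textbf{Proof of Theorem A.} Take $Q=\pi|z|^2/k$. Its oscillation on $\Sigma$ is $\pi(R^2-r^2)/k$, which is less than $\pi r^2$ exactly when $R^2<(k+1)r^2$. Theorem B applies.\hfill$\square$

\section{Appendix: Further examples}

We record two more explicit cases of Theorem B. Let $0<\ell_1\leq\dots\leq\ell_n$ be integers prime to $k\geq2$, let $G$ be generated by $\mathrm{diag}(e^{2\pi i\ell_1/k},\dots,e^{2\pi i\ell_n/k})$, and let $\Sigma$ be a $G$-invariant star-shaped hypersurface. In both proofs $Q=\frac\pi k\sum_j\ell_j|z_j|^2$.

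\begin{Prop}
If $\ell_nR^2<(k+\ell_1)r^2$, then $\Sigma/G$ has at least $n$ simple closed Reeb orbits.
\end{Prop}

\begin{proof}
The oscillation of $Q$ on $\Sigma$ is at most $\frac\pi k(\ell_nR^2-\ell_1r^2)<\pi r^2$.
\end{proof}

Every lens space has weights with $\ell_n<k$, so this gives a nontrivial pinching condition on each of them. The hypersurface may also be pinched between ellipsoids, as in \cite{BLMR85}.

\begin{Prop}
If $1\leq\sum_j\ell_j|z_j|^2<1+k/\ell_n$ on $\Sigma$, then $\Sigma/G$ has at least $n$ simple closed Reeb orbits.
\end{Prop}

\begin{proof}
The oscillation of $Q$ on $\Sigma$ is less than $\pi/\ell_n$, and $r^2\geq1/\ell_n$.
\end{proof}

\end{document}
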